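\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\nl[2]{\|#2\|_{L^{#1}}}
\newcommand\sob[3]{\|#3\|_{W^{#1,#2}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\def\al{\alpha}
\def\om{\omega}
\def\Om{\Omega}
\def\Omb{\overline\Omega}
\def\dt{\partial_t}
\def\ub{\overline u}
\def\R{\mathbb R}
\def\VV{\mathcal V}
\def\KK{\mathcal K}

\begin{document}

\title{Convergence of the $\al$--Euler equations to Euler\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Busuioc and Iftimie showed that the $\al$--Euler equations with no-slip boundary conditions and $L^p$ vorticity have global solutions in any smooth bounded planar domain, and that a subsequence converges to a solution of the Euler equations in $W^{s,p}$, $s<1/p$, as $\al\to0$. We give a short proof of the whole theorem, for all $1<p<\infty$ and for domains with holes. The analyticity of the Stokes semigroup and the theory of fractional powers of the Stokes operator are replaced by the maximum principle for one explicit subharmonic function.
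\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a smooth bounded domain, possibly with holes. This paper is about the $\al$--Euler system
\begin{equation}\label{alphaeuler}
\dt(u-\al\Delta u)+u\cdot\nabla(u-\al\Delta u)+\sum_i(u-\al\Delta u)_i\nabla u_i=-\nabla\pi,\qquad\dive u=0,
\end{equation}
with the no-slip condition
\begin{equation}\label{dir}
u\bigl|_{\partial\Om}=0.
\end{equation}
The system arises both as the inviscid second grade fluid \cite{DF} and as an averaged model of an ideal fluid \cite{HMR}. At $\al=0$ it becomes the Euler system, for which only the normal velocity can be prescribed:
\begin{equation}\label{euler}
\dt\ub+\ub\cdot\nabla\ub=-\nabla\overline\pi,\qquad\dive\ub=0,\qquad\ub\cdot n\bigl|_{\partial\Om}=0.
\end{equation}
Here $n$ is the outer unit normal. One boundary condition is lost in the limit, so a proof of convergence has to control a boundary layer.

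With Navier conditions in place of \eqref{dir} the layer is mild, and convergence was proved in \cite{BILN12}. For \eqref{dir}, Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ} used a corrector of Kato type to obtain $L^2$ convergence to $H^3$ solutions of \eqref{euler} in simply-connected domains. Busuioc and Iftimie then treated $L^p$ vorticity and removed the restriction on the topology.

\begin{theorem}[{\cite[Theorem 1.2]{BI}}]\label{mainthm}
Let $1<p<\infty$ and let $\ub_0\in W^{1,p}(\Om)$ satisfy $\dive\ub_0=0$ and $\ub_0\cdot n|_{\partial\Om}=0$. Consider initial data $u_0^\al$ with the following properties:
\begin{itemize}
\item $u_0^\al$ belongs to $W^{3,p}(\Om)$, is divergence free and vanishes on $\partial\Om$;
\item $\al^{1/2}\nl2{\nabla u_0^\al}+\nl p{\curl(u_0^\al-\al\Delta u_0^\al)}$ is bounded uniformly in $\al$;
\item $\nl2{u_0^\al-\ub_0}\to0$ as $\al\to0$.
\end{itemize}
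For each $\al$, problem \eqref{alphaeuler}--\eqref{dir} has a global solution $u^\al\in L^\infty(\R_+;W^{3,p}(\Om))$ starting from $u_0^\al$. There are a subsequence $\al_j\to0$ and a global solution $\ub$ of \eqref{euler} starting from $\ub_0$, with $\curl\ub\in L^\infty(\R_+;L^p(\Om))$, such that
\[
u^{\al_j}\to\ub\quad\text{in }L^\infty_{loc}([0,\infty);W^{s,p}(\Om))\quad\text{for every }s<\tfrac1p.
\]
\end{theorem}

The conclusion fails in general for $s>1/p$, because traces would pass to the limit. Later work has dealt with vortex sheets in the half-plane \cite{BILN20}, with strong convergence of the vorticity on the torus \cite{ACS}, and with measure-valued limits of viscous second grade fluids \cite{Tah}. We know of no proof of Theorem \ref{mainthm} other than the original one, and our purpose is to give a simpler one.

We keep the overall plan of \cite{BI}: the conserved quantities give a uniform bound in $W^{s,p}$, and compactness does the rest. The difficulty is the uniform bound, which for us reads
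\begin{equation}\label{key}
\sob spu\leq C\bigl(\nl pq+\nl2u\bigr),\qquad q=\curl(u-\al\Delta u),\quad s<\tfrac1p.
\end{equation}
In \cite{BI} the corresponding estimate rests on Giga's theorems on the $L^p$ Stokes resolvent and on the domains of fractional powers \cite{G81,G85}, together with results of Fujiwara. We use instead the following observation. If $\Delta k-\al\Delta^2k=0$ in a planar domain, then
\[
|\nabla k|^2-k\Delta k+\frac{k^2}{2\al}\quad\text{is subharmonic.}
\]
This bounds the velocity in $L^\infty$ when $q$ is bounded and, by duality, the vorticity $\curl u$ in $L^1$ when $q$ is integrable. The first bound carries no derivative and the second almost one, so the Riesz--Thorin theorem gives almost $1/p$ derivatives in $L^p$.

The other steps also become shorter. The holes are handled by subtracting fixed cut-off functions from the stream function, so we need neither harmonic vector fields nor estimates of circulations. A single fixed point argument on $[0,\infty)$ replaces the viscous approximation. Finally, $\al\nl2{\nabla u^\al}^2\to0$ follows by pairing a weakly and a strongly convergent sequence, and no rate is required. The results we quote are textbook ones, and none of them concerns the boundary layer.

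Several ingredients have earlier sources. The function $|\nabla k|^2-k\Delta k$, and its use to bound the gradient of a biharmonic function, are due to Miranda \cite{Mir}. Adapting such functions to other fourth order equations is a classical technique, see \cite{Pay,Dan}, and we claim no novelty for that computation. A splitting of the velocity into an interior part and a boundary corrector is used in \cite{BILN20}, where the corrector is computed explicitly in the half-plane. Our $L^\infty$ bound is akin to the much more general $L^\infty$ resolvent estimates of \cite{AGH,GSh}, which we do not use. Constructing solutions by separating a transport equation from an elliptic problem is standard for second grade fluids, see \cite{GGVS,GS,PR}.

Section \ref{sect2} fixes the notation and introduces stream functions. Section \ref{sect3} proves \eqref{key}. The solutions $u^\al$ are constructed in Section \ref{sect4}, and their convergence is shown in Section \ref{sect5}.

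\section{Notation and preliminaries}\label{sect2}

Function spaces and space integrals are over $\Om$ unless another set is indicated. Outside Section \ref{sect4}, constants denoted by $C$ or $c$ do not depend on $\al$. We write $a^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl u=\partial_1u_2-\partial_2u_1$ and $p'=p/(p-1)$. For $0<s<1$ we use the norm
\[
\sob spf^p=\nl pf^p+\iint_{\Om\times\Om}\frac{|f(x)-f(y)|^p}{|x-y|^{2+sp}}\,dx\,dy.
\]
Since the range $s<1/p$ is open, defining these spaces by real or by complex interpolation gives the same theorem. The embeddings
\begin{equation}\label{compact}
W^{s',p}\subset W^{s,p}\quad(s'>s),\qquad
W^{s',p}\subset L^2\quad\bigl(s'>\max(0,\tfrac2p-1)\bigr),\qquad
W^{3,p}\subset C^1(\Omb)
\end{equation}
are compact. Note that $\frac2p-1<\frac1p$. We also have $H^1\subset L^{p'}$ and $L^p\subset H^{-1}$.

Let $\VV$ and $V$ be the spaces of divergence free fields in $C_c^\infty$ and in $H^1_0$. The closure $L^2_\sigma$ of $\VV$ in $L^2$ consists of the divergence free $L^2$ fields tangent to the boundary, and a distribution that annihilates $\VV$ is a gradient (de Rham's theorem); see \cite[Chapter I]{Tem}. We equip $V$ with the scalar product and norm
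\[
(u,\varphi)_\al=\int(u\cdot\varphi+\al\nabla u:\nabla\varphi),\qquad\|u\|_\al^2=(u,u)_\al.
\]

Set
\[
L=\Delta-\al\Delta^2.
\]
We need the solvability of the Dirichlet problem for $L$ at \emph{fixed} $\al$; see \cite{Ag} or \cite[Chapter 2]{GGS}.

\begin{theorem}[\cite{Ag,GGS}]\label{elliptic}
Let $\al>0$, $1<r<\infty$ and $f\in L^r$. There is a unique $\psi\in H^2_0$ with $L\psi=f$. It satisfies $\sob4r\psi\leq C(\al,r,\Om)\nl rf$, and $\psi\in C^\infty(\Omb)$ if $f\in C^\infty(\Omb)$.
\end{theorem}

For the second order operators $\Delta$ and $1-\al\Delta$ we use the smooth solvability of the Dirichlet problem and the maximum principle. We also use the inequality
\begin{equation}\label{laplace}
\nl\infty{\nabla z}\leq C\nl\infty{\Delta z}\qquad\text{for }z\in C^\infty(\Omb),\quad z|_{\partial\Om}=0,
\end{equation}
which follows from the $W^{2,r}$ estimate for the Laplacian with $r>2$; see \cite{GT}. Our barriers are built from the solution $\theta$ of
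\[
-\Delta\theta=1,\qquad\theta|_{\partial\Om}=0.
\]
It is positive in $\Om$, and $\nabla\theta\neq0$ on $\partial\Om$ by Hopf's lemma. Hence
\begin{equation}\label{theta}
\theta+|\nabla\theta|^2\geq c_0>0\quad\text{and}\quad\theta\leq Cd\quad\text{on }\Omb,
\end{equation}
where $d$ is the distance to $\partial\Om$.

The holes of $\Om$ enter the argument only through the next lemma.

\begin{lemma}\label{stream}
Every $u\in V$ can be written as
\[
u=\nabla^\perp\Psi_u,\qquad\Psi_u=\psi_u+\chi_u,\qquad\psi_u\in H^2_0,\quad\chi_u\in C^\infty(\Omb),
\]
where $\psi_u$ and $\chi_u$ are linear in $u$, do not depend on $\al$, and satisfy
\begin{equation}\label{streambound}
\|\psi_u\|_{H^1}+\|\chi_u\|_{C^4(\Omb)}\leq C\nl2u,\qquad\|\Psi_u\|_{H^2}\leq C\|u\|_{H^1}.
\end{equation}
If $u=\nabla^\perp\eta$ with $\eta\in C_c^\infty(\Om)$, then $\Psi_u=\eta$.
\end{lemma}

\begin{proof}
Extended by zero, $u$ is a divergence free field in $H^1(\R^2)$. So $u=\nabla^\perp\Psi_u$ in $\R^2$, with $\Psi_u$ constant on each component of $\R^2\setminus\Om$. We normalize $\Psi_u$ to vanish on the unbounded component, and call $a_1,\dots,a_N$ its values on the bounded ones. The Poincar\'e inequality in a large disk gives $\|\Psi_u\|_{H^1(\R^2)}\leq C\nl2u$, and therefore $|a_i|\leq C\nl2u$. Fix $\chi_i\in C_c^\infty(\R^2)$ equal to $1$ near the $i$th bounded component and to $0$ near all the other components. Put $\chi_u=\sum a_i\chi_i$. Then $\psi_u=\Psi_u-\chi_u$ is in $H^2(\R^2)$ and vanishes outside $\Om$, so it belongs to $H^2_0$. The remaining assertions are clear from the construction.
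\end{proof}

For $u\in V$ we have $q=\curl(u-\al\Delta u)=L\Psi_u$. Thus $L\psi_u=q-L\chi_u$, and
\begin{equation}\label{reduction}
\nl p{L\psi_u}\leq\nl pq+C(1+\al)\nl2u.
\end{equation}

\section{Main estimate}\label{sect3}

In this section $0<\al\leq1$. We begin with the boundary layer, that is, with solutions of the homogeneous equation.

\begin{lemma}\label{maxprinciple}
Let $k\in C^\infty(\Omb)$ satisfy $Lk=0$ in $\Om$ and $k=0$ on $\partial\Om$. Put $M=\max_{\partial\Om}|\nabla k|$. Then
\[
\nl\infty k\leq\sqrt{2\al}\,M\qquad\text{and}\qquad\nl\infty{\nabla k}\leq CM.
\]
\end{lemma}

\begin{proof}
Let $P=|\nabla k|^2-k\Delta k+k^2/(2\al)$. When we compute $\Delta P$, the terms $2\nabla k\cdot\nabla\Delta k$ cancel and we find
\[
\Delta P=2|\nabla^2k|^2-(\Delta k)^2+\frac{|\nabla k|^2}\al+\frac{k\,Lk}\al\geq0,
\]
because $Lk=0$ and $(\Delta k)^2\leq2|\nabla^2k|^2$ in two dimensions. On the boundary $P=|\nabla k|^2$, so
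\begin{equation}\label{P}
|\nabla k|^2-k\Delta k+\frac{k^2}{2\al}\leq M^2\quad\text{in }\Om.
\end{equation}
At an interior maximum point of $|k|$ we have $k\Delta k\leq0$. This gives the first bound.

For the second bound we estimate the two factors of $k\Delta k$. Let $\lambda>M/\sqrt{c_0}$. Suppose that $k-\lambda\theta$ has a positive maximum. It is attained inside $\Om$, at a point where $k>\lambda\theta$, $\nabla k=\lambda\nabla\theta$ and $-\Delta k\geq\lambda$. At that point $P\geq\lambda^2(|\nabla\theta|^2+\theta)>M^2$, contrary to \eqref{P}. So $k\leq\lambda\theta$. The same applies to $-k$, and by \eqref{theta}
\begin{equation}\label{kd}
|k|\leq CMd.
\end{equation}

Next fix $x\in\Om$, and let $m(r)$ be the mean of $\Delta k$ over the circle of center $x$ and radius $r\leq d=d(x)$. Since $\al\Delta(\Delta k)=\Delta k$, we have $\al(m''+m'/r)=m$. The solution that is regular at $r=0$ is
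\[
m(r)=\Delta k(x)\sum_{i\geq0}\frac1{(i!)^2}\Bigl(\frac{r^2}{4\al}\Bigr)^i,
\]
and the sum is at least $1$. Integrating in $r$ and using the divergence theorem, we get
\begin{equation}\label{lapk}
\pi d^2|\Delta k(x)|\leq\Bigl|\int_{B(x,d)}\Delta k\Bigr|\leq2\pi d\,\nl\infty{\nabla k}.
\end{equation}
Now \eqref{P}, \eqref{kd} and \eqref{lapk} give $\nl\infty{\nabla k}^2\leq M^2+CM\nl\infty{\nabla k}$, which implies the second bound.
\end{proof}

Each of these two bounds yields an endpoint estimate for $L$.

\begin{proposition}\label{endpoints}
Let $f\in L^\infty$ and let $\psi\in H^2_0$ solve $L\psi=f$. Then
\[
\nl\infty{\nabla\psi}\leq C\nl\infty f\qquad\text{and}\qquad\nl1{\Delta\psi}\leq C\nl1f.
\]
\end{proposition}

\begin{proof}
We may assume that $f$, and hence $\psi$, is in $C^\infty(\Omb)$. Indeed, mollifying $f$ increases neither of its norms, and by Theorem \ref{elliptic} the corresponding solutions converge to $\psi$ in $H^4\subset C^2(\Omb)$.

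Solve $b-\al\Delta b=f$ and then $\Delta z=b$, both with zero boundary values. By \eqref{laplace} and the maximum principle,
\[
\nl\infty{\nabla z}\leq C\nl\infty b\leq C\nl\infty f.
\]
Since $Lz=f$, Lemma \ref{maxprinciple} applies to $k=z-\psi$. On $\partial\Om$ we have $\nabla k=\nabla z$, so $\nl\infty{\nabla k}\leq C\nl\infty f$. The first estimate follows.

We prove the second estimate by duality. Let $g\in C_c^\infty$ with $|g|\leq1$, and let $\zeta\in H^2_0$ solve $L\zeta=\Delta g$. Then
\[
\int g\,\Delta\psi=\int\psi\,L\zeta=\int\zeta f,
\]
so it is enough to show that $\nl\infty\zeta\leq C$. This time let $z$ solve $z-\al\Delta z=g$ with zero boundary values. We compare $z$ with $\beta=1-E$, where $E=e^{-\theta/\sqrt\al}$. Since $0<E\leq e^{-\theta}\leq1$,
\[
\beta-\al\Delta\beta=1-E+E\bigl(|\nabla\theta|^2+\sqrt\al\bigr)\geq\max\bigl(1-e^{-\theta},\,\min(1,|\nabla\theta|^2)\bigr)\geq c>0
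\]
by \eqref{theta}. The maximum principle gives $|z|\leq\beta/c\leq C\min(1,\theta/\sqrt\al)$. Hence $|z|\leq C$ in $\Om$ and $|\nabla z|\leq C/\sqrt\al$ on $\partial\Om$. As $Lz=\Delta g$, Lemma \ref{maxprinciple} applies to $k=z-\zeta$ with $M\leq C/\sqrt\al$. It gives $\nl\infty{z-\zeta}\leq C$, and so $\nl\infty\zeta\leq C$.
\end{proof}

We can now prove \eqref{key}.

\begin{proposition}\label{mainprop}
Let $1<p<\infty$ and $0<s<1/p$. There is a constant $C=C(\Om,p,s)$ such that every $u\in V\cap W^{3,p}$ satisfies
\[
\sob spu\leq C\bigl(\nl p{\curl(u-\al\Delta u)}+\nl2u\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{stream} and \eqref{reduction}, it suffices to show that $\sob sp{\nabla\psi}\leq C\nl pf$ whenever $\psi\in H^2_0$ and $L\psi=f$. By density and Theorem \ref{elliptic} we may take $f\in L^\infty$.

Fix $\sigma\in(sp,1)$ and let $D$ be the diameter of $\Om$. Extend $\psi$ by zero and consider, for $0<|h|\leq D$, the linear operator
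\[
\delta_hf=\nabla\psi(\cdot+h)-\nabla\psi.
\]
Proposition \ref{endpoints} gives $\|\delta_hf\|_{L^\infty(\R^2)}\leq C\nl\infty f$.

The extension of $\psi$ is in $H^2(\R^2)$ and has compact support. Hence $\nabla\psi=K*\Delta\psi$, where
\[
K(x)=\frac x{2\pi|x|^2},\qquad|K(x+h)-K(x)|=\frac{|h|}{2\pi|x|\,|x+h|}.
\]
Since $\delta_hf$ vanishes outside $\Om\cup(\Om-h)$, Proposition \ref{endpoints} also gives
\[
\|\delta_hf\|_{L^1(\R^2)}\leq\nl1{\Delta\psi}\int_{|x|\leq2D}\frac{|h|\,dx}{|x|\,|x+h|}
\leq C|h|\log\Bigl(\frac{2D}{|h|}\Bigr)\nl1f\leq C|h|^\sigma\nl1f.
\]
By the Riesz--Thorin theorem,
\[
\|\delta_hf\|_{L^p(\R^2)}^p\leq C|h|^\sigma\nl pf^p.
\]
For $|h|=D$ the sets $\Om$ and $\Om-h$ are disjoint, so $\nl p{\nabla\psi}\leq C\nl pf$. The double integral in $\sob sp{\nabla\psi}^p$ is at most
\[
\int_{|h|\leq D}\frac{\|\delta_hf\|_{L^p(\R^2)}^p}{|h|^{2+sp}}\,dh\leq C\nl pf^p\int_{|h|\leq D}|h|^{\sigma-sp-2}\,dh\leq C\nl pf^p.\qedhere
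\]
\end{proof}

\section{Existence for fixed $\al$}\label{sect4}

Here $\al>0$ is arbitrary, and constants may depend on it. With $v=u-\al\Delta u$ and $q=\curl v$, we have the identity
\[
u\cdot\nabla v+\sum_iv_i\nabla u_i=q\,u^\perp+\nabla(u\cdot v).
\]
By de Rham's theorem, a field $u\in L^\infty(\R_+;V\cap W^{3,p})$ therefore solves \eqref{alphaeuler}--\eqref{dir} with initial value $u_0$ as soon as
\begin{equation}\label{weak}
(u(t)-u_0,\varphi)_\al=-\int_0^t\!\!\int q\,u^\perp\cdot\varphi\qquad\text{for all }\varphi\in V,\ t\geq0.
\end{equation}

\begin{theorem}\label{existence}
Let $u_0\in V\cap W^{3,p}$ and $q_0=\curl(u_0-\al\Delta u_0)$. Then \eqref{weak} has a solution $u$ that is bounded in $W^{3,p}$ and Lipschitz in time with values in $V$. For all $t\geq0$ it satisfies
\begin{equation}\label{conservation}
\|u(t)\|_\al=\|u_0\|_\al,\qquad\nl p{q(t)}=\nl p{q_0}.
\end{equation}
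\end{theorem}

\begin{proof}
For $f\in L^p$, the Riesz representation theorem defines $Tf\in V$ by
\[
(Tf,\varphi)_\al=-\int f\,\Psi_\varphi\qquad\text{for all }\varphi\in V.
\]
Taking $\varphi=\nabla^\perp\eta$ with $\eta\in C_c^\infty$ shows that $\curl(Tf-\al\Delta Tf)=f$. By Lemma \ref{stream}, \eqref{reduction} and Theorem \ref{elliptic}, the operator $T$ is bounded from $L^p$ to $W^{3,p}$.

Put $R=\sob3p{u_0}+2\|T\|\,\nl p{q_0}$. Let $\KK$ be the set of maps $w:[0,\infty)\to V$ such that
\[
\sob3p{w(t)}\leq R,\qquad\|w(t)-w(t')\|_\al\leq R'|t-t'|\qquad\text{for all }t,t'\geq0,
\]
where $R'$ will be fixed below. The closed ball of radius $R$ in $W^{3,p}$ is compact in $C^1(\Omb)$, so the $H^1$ and $C^1$ distances are uniformly equivalent on it. By the Arzel\`a--Ascoli theorem, $\KK$ is a nonempty compact convex subset of the Fr\'echet space $C([0,\infty);C^1(\Omb))$, with the topology of locally uniform convergence.

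A field $w\in\KK$ is Lipschitz in space, divergence free and zero on $\partial\Om$. Its flow $X_t$ thus consists of measure preserving homeomorphisms of $\Om$. Define
\[
q_w(t)=q_0\circ X_t^{-1},\qquad F(w)(t)=u_0+T\bigl(q_w(t)-q_0\bigr).
\]
Then $\nl p{q_w(t)}=\nl p{q_0}$, so $\sob3p{F(w)(t)}\leq R$. For $\eta\in C^1(\Omb)$, differentiating $\int q_w(t)\eta=\int q_0\,(\eta\circ X_t)$ in time gives
\[
\int(q_w(t)-q_0)\,\eta=\int_0^t\!\!\int q_w\,w\cdot\nabla\eta.
\]
By density this holds for $\eta\in H^2\subset W^{1,p'}$. We take $\eta=\Psi_\varphi$, for which $w\cdot\nabla\eta=w^\perp\cdot\varphi$, and obtain
\begin{equation}\label{F}
(F(w)(t)-u_0,\varphi)_\al=-\int_0^t\!\!\int q_w\,w^\perp\cdot\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
The inner integral is bounded by $\nl p{q_0}\nl\infty w\nl{p'}\varphi\leq CR\nl p{q_0}\|\varphi\|_\al$. With $R'=CR\nl p{q_0}$, the map $F$ therefore sends $\KK$ into itself.

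It is also continuous. If $w_j\to w$ in $\KK$, the flows $X^j_t$ converge uniformly to $X_t$ for each $t$, by Gronwall's lemma. Since $\Psi_\varphi\in H^2\subset C(\Omb)$, we get $\int q_0\,(\Psi_\varphi\circ X^j_t)\to\int q_0\,(\Psi_\varphi\circ X_t)$. This says that $F(w_j)(t)\rightharpoonup F(w)(t)$ in $V$ for each $t$. As $\KK$ is compact, $F(w_j)\to F(w)$ in $\KK$.

By the Schauder--Tychonoff theorem, a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. Let $u=F(u)$. Then $\curl(u-\al\Delta u)=q_u$, so \eqref{F} becomes \eqref{weak} and $\nl p{q(t)}$ is constant. Being Lipschitz in $V$, the map $u$ is differentiable almost everywhere, and \eqref{weak} gives $(\dt u,u)_\al=-\int q\,u^\perp\cdot u=0$. Hence $\|u(t)\|_\al$ is constant too.
\end{proof}

\section{Passing to the limit $\al\to0$}\label{sect5}

We finish the proof of Theorem \ref{mainthm}. Let $\al\leq1$ run through a sequence tending to $0$, and let $u^\al$ be given by Theorem \ref{existence}. Write $\om^\al=\curl u^\al$ and $q^\al=\om^\al-\al\Delta\om^\al$. By the hypotheses, \eqref{conservation} and Proposition \ref{mainprop},
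\begin{equation}\label{bounds}
\sup_{\al,\,t}\Bigl(\|u^\al(t)\|_\al+\nl p{q^\al(t)}+\sob sp{u^\al(t)}\Bigr)<\infty\qquad\text{for every }s<\tfrac1p.
\end{equation}

\medskip\noindent\emph{The equation.}
Let $\varphi\in\VV$, and omit the index $\al$ for a moment. Since $\om u^\perp=u\cdot\nabla u-\nabla|u|^2/2$, we have $\int\om\,u^\perp\cdot\varphi=-\int u\otimes u:\nabla\varphi$. Next,
\[
\int\Delta\om\;u^\perp\cdot\varphi=\int\om\,\Delta(u^\perp\cdot\varphi)=\int\om\,\bigl(2\nabla u^\perp:\nabla\varphi+u^\perp\cdot\Delta\varphi\bigr),
\]
because $\om\,\Delta u^\perp=-\nabla(\om^2/2)$ is a gradient. Thus \eqref{weak} reads
\begin{equation}\label{weak2}
\int(u^\al(t)-u_0^\al)\cdot(\varphi-\al\Delta\varphi)=\int_0^t\!\!\int u^\al\otimes u^\al:\nabla\varphi+\int_0^tr^\al(\tau)\,d\tau,
\end{equation}
where, by the Poincar\'e inequality and \eqref{bounds},
\begin{equation}\label{remainder}
|r^\al(t)|\leq C_\varphi\,\al\nl2{\nabla u^\al(t)}^2\leq C'_\varphi.
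\end{equation}

\medskip\noindent\emph{Compactness.}
By \eqref{bounds}--\eqref{remainder}, the functions $t\mapsto\int u^\al(t)\cdot(\varphi-\al\Delta\varphi)$ are bounded and Lipschitz, uniformly in $\al$. They differ from $\int u^\al(t)\cdot\varphi$ by $O(\al)$, uniformly in $t$. We apply the Arzel\`a--Ascoli theorem and a diagonal argument to a countable family of $\varphi\in\VV$ that is dense in $L^2_\sigma$. In view of the $L^2$ bound, we obtain a subsequence $\al_j$ and fields $\ub(t)\in L^2_\sigma$ such that
\[
\int(u^{\al_j}(t)-\ub(t))\cdot\varphi\to0\quad\text{locally uniformly in }t,\text{ for every }\varphi\in L^2_\sigma.
\]
The weak limits $\ub(t)$ inherit the $W^{s,p}$ bounds in \eqref{bounds}. So for any bounded sequence of times $t_j$, the difference $u^{\al_j}(t_j)-\ub(t_j)$ tends to $0$ weakly in $L^2$ and is bounded in $W^{s',p}$ for every $s'<1/p$. By \eqref{compact} it tends to $0$ strongly in $L^2$ and in $W^{s,p}$ for every $s<1/p$. This proves that
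\begin{equation}\label{strong}
u^{\al_j}\to\ub\quad\text{in }C([0,t_0];L^2\cap W^{s,p})\qquad\text{for all }t_0>0,\ s<\tfrac1p.
\end{equation}
From now on $\al=\al_j$.

\medskip\noindent\emph{The remainder.}
Fix $t$ and let $\psi^\al=\psi_{u^\al(t)}$ be as in Lemma \ref{stream}. By \eqref{strong} and \eqref{streambound}, the sequence $\psi^\al$ converges strongly in $H^1_0$. In particular $\al\Delta^2\psi^\al\to0$ in the sense of distributions. Moreover,
\[
\al\Delta^2\psi^\al=\Delta\psi^\al-L\psi^\al
\]
is bounded in $H^{-1}$ by \eqref{reduction} and \eqref{bounds}, so it tends to $0$ weakly in $H^{-1}$. Consequently
\[
\al\nl2{\nabla^2\psi^\al}^2=\langle\al\Delta^2\psi^\al,\psi^\al\rangle_{H^{-1},H^1_0}\to0.
\]
Since $\nl2{\nabla u^\al(t)}\leq\nl2{\nabla^2\psi^\al}+C$ by \eqref{streambound}, we conclude that $\al\nl2{\nabla u^\al(t)}^2\to0$ for every $t$. By \eqref{remainder} and dominated convergence, the last term of \eqref{weak2} tends to $0$.

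\medskip\noindent\emph{Conclusion.}
Using \eqref{strong} in the other terms of \eqref{weak2}, we find
\[
\int(\ub(t)-\ub_0)\cdot\varphi=\int_0^t\!\!\int\ub\otimes\ub:\nabla\varphi\qquad\text{for all }\varphi\in\VV,\ t\geq0.
\]
As $\ub\in C([0,\infty);L^2_\sigma)$, de Rham's theorem shows that $\ub$ solves \eqref{euler} in the sense of distributions, with initial value $\ub_0$. Finally, for each $t$ the functions $q^\al(t)=(1-\al\Delta)\curl u^\al(t)$ converge to $\curl\ub(t)$ in the sense of distributions. Hence
\[
\nl p{\curl\ub(t)}\leq\liminf_{j\to\infty}\nl p{q^{\al_j}(0)}<\infty,
\]
so $\curl\ub\in L^\infty(\R_+;L^p)$. Together with Theorem \ref{existence} and \eqref{strong}, this proves Theorem \ref{mainthm}.\qed

\end{document}
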